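\documentclass[11pt,a4paper]{article}

\usepackage{indentfirst}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\tr}{\operatorname{tr}}

\title{First integrals of Yang--Mills matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all polynomial, rational and real-analytic first integrals of
Yang--Mills mechanics, that is, of the bosonic membrane or BFSS matrix model,
for every simple gauge group and every number $d\geq2$ of matrices. They are
functions of the energy, the angular momenta and the Gauss constraints. The
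corresponding statement holds for differential operators with polynomial
coefficients which commute with the quantum Hamiltonian. It follows that
neither the longitudinal coordinate nor the hidden Lorentz generators of the
relativistic membrane have a polynomial analogue for $N\times N$ matrices.
This answers, for all $N$, a question which Hoppe and Trzetrzelewski settled
for a bilinear ansatz and $N=2,3$. The proof uses differential Galois theory
of the first and second variational equations along the flat directions of the
potential.
\end{abstract}

\section{Introduction}

A Yang--Mills field which depends only on time is a mechanical system. Its
spatial components $X_1,\ldots,X_d$ belong to a compact simple Lie algebra
with an invariant scalar product, and they evolve according to the Hamiltonian
\begin{equation}
 H=\frac12\sum_{i=1}^d\langle P_i,P_i\rangle
 +\frac14\sum_{i,j=1}^d\langle[X_i,X_j],[X_i,X_j]\rangle. \label{ham}
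\end{equation}
Rotations and gauge transformations give the first integrals
\begin{equation}
 L_{ij}=\langle X_i,P_j\rangle-\langle X_j,P_i\rangle,\qquad
 \mu=\sum_{i=1}^d[X_i,P_i],
\end{equation}
and physical solutions satisfy the Gauss law $\mu=0$.

The system was first studied as a reduction of gauge theory \cite{BMS}. For
the algebra $\mathfrak{su}(N)$ it is also the matrix regularisation of a
relativistic membrane in $d+2$ dimensions \cite{Hoppe82,dWHN}, and for $d=9$
it is the bosonic part of the BFSS model of M-theory \cite{BFSS}. The BMN
model \cite{BMN} is obtained by adding quadratic and cubic terms. There are
two reasons to ask whether (\ref{ham}) has further first integrals.

The first is chaos. It was observed numerically for the smallest gauge group
\cite{MST,CS}, and later in the BMN and BFSS models \cite{AKY,GHS}. A
statistical description of these models presupposes that the list of conserved
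quantities is complete. The rigorous results known to us concern systems with
few degrees of freedom. Ziglin \cite{Ziglin} excluded an additional
meromorphic integral for the invariant subsystem with potential $x^2y^2$, and
deformations of that subsystem have also been studied, see e.g.\ \cite{LV}.
Such results do not determine the integrals of the whole model, since an
integral may become trivial on a subsystem.

The second reason is Lorentz invariance. The membrane in the light-cone gauge
has a conserved vector $K_i$, the internal part of the Lorentz generators
$M_{i-}$, with $\{K_i,K_j\}$ proportional to $HL_{ij}$ \cite{HoppeFS,dWHLS}.
It is built from the longitudinal coordinate $\zeta$, a function of the
transverse variables which solves the same wave equation as they do. De Wit,
Marquard and Nicolai \cite{dWMN} concluded that the symmetry is lost under the
matrix truncation. Hoppe \cite{HoppeML} pointed out that the failure of the
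natural matrix version of $\zeta$ does not exclude another one. Hoppe and
Trzetrzelewski \cite{HT} then showed by direct calculation that there is no
non-trivial bilinear $\zeta$ for $N=2$ and $N=3$, and suggested that this is
so for every $N$.

We prove that the polynomial first integrals of (\ref{ham}) are exactly the
polynomials in $H$, $L_{ij}$ and $\mu$, and that no new ones appear on the
level $\mu=0$. We assume no bound on the degree and no invariance under gauge
transformations or rotations. Rational and real-analytic integrals, quantum
symmetries and both forms of the Lorentz problem are then treated as
consequences.

Our tools are the leading terms of first integrals, introduced by Ziglin
\cite{Ziglin}, and the Galois theory of variational equations developed by
Morales-Ruiz, Ramis and Sim\'o \cite{Morales,MRS}. The usual criterion of that
theory excludes a complete commuting family of integrals. To exclude every
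single new integral we have to find all invariants of the variational
equations, and the first order is not enough for this.

In Section~\ref{sec:setup} the problem is reduced to two matrices accompanied
by linear test fields. Section~\ref{sec:galois} derives the Galois
obstructions. They are applied to the algebra of rank one in
Section~\ref{sec:one} and to all other simple algebras in
Section~\ref{sec:higher}. Section~\ref{sec:other} deals with the consequences,
and the theorems are collected in Section~\ref{sec:concl}. Three calculations
are placed in the appendices.

\section{Setup of the problem}
\label{sec:setup}

\subsection{Equations of motion and test fields}

We complexify all variables. Thus $\g$ is a complex simple Lie algebra of
dimension $n$ and rank $r$, with adjoint group $G$, and $d\geq2$. The space
$\Y=\g\oplus\g$ carries the symplectic form $\omega$ for which
$L_{ij}=\omega(y_i,y_j)$, where $y_i=(X_i,P_i)$. Hamilton's equations are
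\begin{equation}
 \dot X_i=P_i,\qquad \dot P_i=\Delta X_i,\qquad
 \Delta=\sum_{j=1}^d(\operatorname{ad}X_j)^2. \label{eom}
\end{equation}
We let the index $i$ in (\ref{eom}) run up to $d+k$, with $k\geq0$. The last
$k$ vectors do not enter $\Delta$, $H$ or $\mu$, and we call them test fields.
As $\Delta$ is symmetric, all $L_{ij}$ with $i,j\leq d+k$ are conserved. We
write $D$ for the derivative along (\ref{eom}). If the $X_i$ have weight $1$
and the $P_i$ weight $2$, then $D$ raises the weight by one.

Let $Z_d\subset\Y^d$ be the variety $\mu=0$. The following facts are proved in
Appendix~A.

\begin{lemma}\label{lem:Z}
The components of $\mu$ form a regular sequence and generate a prime ideal,
and $\ud\mu$ is surjective at a generic point of $Z_d$. The ring $\C[Z_d]$ is
factorial unless $(r,d)=(1,2)$.
\end{lemma}

Sections \ref{sec:setup}--\ref{sec:higher} prove the following property.
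\begin{quote}
$(\mathrm P_d)$\quad For every $k\geq0$, each polynomial first integral on
$Z_d\times\Y^k$ is a polynomial in $H$ and the $L_{ij}$, $i,j\leq d+k$.
\end{quote}

\subsection{Reduction to two matrices}
\label{sec:two}

Grade polynomials by their degree in $y_3,\ldots,y_d$. The parts $D^0$, $H^0$,
$\mu^0$ of degree zero describe the model with two matrices and $k+d-2$ test
fields, and each $L_{ij}$ is homogeneous. If a polynomial vanishes on
$Z_d\times\Y^k$, its lowest component vanishes on $Z_2\times\Y^{k+d-2}$.
Indeed, by the implicit function theorem, a generic $z\in Z_2$ is a limit of
points $z_\varepsilon$ with
$(z_\varepsilon,\varepsilon y_3,\ldots,\varepsilon y_d)\in Z_d$.

Assume $(\mathrm P_2)$, and let $F$ be a polynomial of fixed weight with
$DF=0$ on $Z_d\times\Y^k$. Its lowest component is then a first integral of
$D^0$ on $Z_2\times\Y^{k+d-2}$. So it equals
$p(H^0,L_{ij})+\langle b,\mu^0\rangle$, with polynomials $p$ and $b$
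homogeneous in both gradings. The integral
$F-p(H,L_{ij})-\langle b,\mu\rangle$ has the same weight as $F$ and starts in
a higher degree. The degree cannot exceed the weight, so the procedure ends.
Thus $(\mathrm P_2)$ implies $(\mathrm P_d)$.

\subsection{Invariant tensors}
\label{sec:tensors}

Until the end of Section~\ref{sec:higher} we take $d=2$, and put $L=L_{12}$
and $U=\{z\in Z_2: L\neq0\}$. For $z=(y_1,y_2)\in U$ let $\Y'_z$ be the
symplectic complement of $y_1,y_2$ in $\Y$, and let $\pi$ be the projection on
it. The test field equation preserves the bundle $\Y'$ and its form $\omega$.
An \emph{invariant tensor} of degree $k$ is a regular section $T$ of
$(\Y'^*)^{\otimes k}$ over $U$ which is preserved by this equation.
Equivalently, $L^sT(\pi y_3,\ldots,\pi y_{k+2})$ is a polynomial first
integral for large $s$.

We use two classical facts about the symplectic group, cf.\ \cite{Weyl}.
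First, the tensors fixed by $\Sp(V)$ are combinations of products of $\omega$.
In particular, a fixed tensor of positive degree is zero if it is traceless,
that is, if all its contractions with $\omega$ vanish. Second,
$\ssp(V_1)\oplus\ssp(V_2)$ is a maximal subalgebra of $\ssp(V_1\oplus V_2)$,
because its complement $V_1\otimes V_2$ is irreducible.

Property $(\mathrm P_2)$ follows from two statements.
\begin{enumerate}
\item[(I)] Every regular first integral on $U$ belongs to $\C[H,L^{\pm1}]$.
\item[(II)] Every traceless invariant tensor of positive degree is zero.
\end{enumerate}
To see this, write an invariant tensor as a traceless one plus products of
$\omega$ with tensors of lower degree. This can be done by $\Sp$-equivariant
linear maps, so all the pieces are invariant tensors. By (I), (II) and
induction, each invariant tensor is a combination of products of $\omega$ with
coefficients in $\C[H,L^{\pm1}]$. Now expand a first integral $F$ in the
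variables $L_{1j}$, $L_{2j}$ and $\pi y_j$, $j\geq3$. The coefficients are
invariant tensors, so $L^sF=p(H,L_{ij})$ for some $s$ and some polynomial $p$.

If $s>0$, then $p(h,\omega(y_i,y_j))$ vanishes when $X_1=X_2=0$ and $h=H$.
Every value of $h$ occurs in this way with linearly independent $P_1,P_2$. By
Witt's theorem the polynomial therefore vanishes on the whole irreducible
hypersurface $\omega(y_1,y_2)=0$ of $\C\times\Y^{k+2}$. Its quotient by
$\omega(y_1,y_2)$ is fixed by $\Sp(\Y)$, so it is again a polynomial in $h$
and the $\omega(y_i,y_j)$. Hence $s$ can be lowered to zero.

\section{Differential Galois obstructions along the flat directions}
\label{sec:galois}

\subsection{Particular solutions and gauge fixing}

Let $\g=\h\oplus\m$, where $\h$ is a Cartan subalgebra and $\m$ is spanned by
root vectors $e_\alpha$ with $\langle e_\alpha,e_{-\alpha}\rangle=1$. We
identify $\h^*$ with $\h$ and write $\Y=\Y_\h\oplus\Y_\m$. A \emph{triangle}
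is a triple of roots with $\alpha+\beta+\gamma=0$. For a triangle,
$N_{\alpha\beta}=\langle[e_\alpha,e_\beta],e_\gamma\rangle\neq0$.

Denote the $\h$-components of $X_i,P_i$, $i=1,2$, by $x^i,v^i$. For $b\in\h$
put $v_b=(\langle b,v^1\rangle,\langle b,v^2\rangle)\in\C^2$, and define $x_b$
likewise. In $\C^2$ we use the bilinear dot product, the rotation
$(s_1,s_2)^\perp=(-s_2,s_1)$, and $s\wedge s'=s^\perp\cdot s'$.

On the invariant subspace $\mathcal C=\Y_\h^2\subset Z_2$ the motion is free,
$x=x(0)+tv$. These lines are our particular solutions. The map
$(H,L):\mathcal C\to\C^2$ has irreducible fibres for $H\neq0$. It also has a
polynomial section: take a unit vector $b\in\h$ and null vectors $s_\pm\in\C^2$
with $s_+\cdot s_-=1$, put $v=b\otimes(s_++Hs_-)$, and let $x$ be a suitable
constant times $L\,b\otimes s_-$. Consequently:
\begin{quote}
$(*)$\quad A regular function on $\mathcal C\cap U$ which is locally constant
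on generic fibres of $(H,L)$ belongs to $\C[H,L^{\pm1}]$.
\end{quote}

Let $\Sigma\subset Z_2$ be the set where $P_1$ is a regular element of $\h$.
On $\Sigma$ the $\m$-part of the constraint gives
$X_{1,\alpha}=[X_2,P_2]_\alpha/\alpha(v^1)$. The remaining coordinates are
$x$, $v$ and $w_\alpha=(X_{2,\alpha},P_{2,\alpha})$, subject to
\begin{equation}
 \sum_{\alpha>0}q_\alpha\,\alpha=0,\qquad
 q_\alpha=\det(w_\alpha,w_{-\alpha})=-q_{-\alpha}. \label{torus}
\end{equation}
Let $\mathcal Q$ be the linear space of all $(q_\alpha)$ satisfying
(\ref{torus}). The determinant is a flat map with irreducible fibres, so the
admissible $w$ form an irreducible cone which maps onto $\mathcal Q$.

The group action gives a dominant map
$G\times\Sigma\times\Y^k\to Z_2\times\Y^k$, and the flow lifts to
\begin{equation}
 \dot g=ga,\qquad \dot X_i=P_i-[a,X_i],\qquad
 \dot P_i=\Delta X_i-[a,P_i], \label{lift}
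\end{equation}
where $a\in\m$ has components $a_\alpha=-(\Delta X_1)_\alpha/\alpha(v^1)$. We
expand this derivation as $D_0+D_1+\cdots$, where $D_j$ raises the degree in
$w$ by $j$. Equivariance under the maximal torus gives $D_1x=D_1v=0$.

\subsection{First variational equations}

Fix a line in $\mathcal C$ and a root $\alpha$, and omit the index $\alpha$.
Let $A,E\in\C^2$ be the linear parts of the $\alpha$-components of $(X_1,X_2)$
and $(P_1,P_2)$, and let $a$ stand for the linear part of $a_\alpha$. The
variational equations and the linearised constraint are
\begin{equation}
 \dot A=E+ax,\qquad \dot E=Bx^\perp+av,\qquad x\cdot E=v\cdot A,
 \qquad B:=x\wedge A. \label{ve}
\end{equation}
The $\alpha$-component of a test field satisfies the Weber equation
\begin{equation}
 \ddot u=(x\cdot x)\,u=\bigl[\kappa(t-t_0)^2+\ell^2/\kappa\bigr]u,
 \qquad \kappa=v\cdot v,\quad \ell=v\wedge x, \label{weber}
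\end{equation}
with a suitable constant $t_0$. Using $\kappa x=(v\cdot x)v+\ell v^\perp$ one
checks that every solution of (\ref{weber}) gives a solution of (\ref{ve}):
\begin{equation}
\begin{aligned}
 A&=\ell\dot u\,v+\kappa u\,v^\perp,& a&=\ell(v\cdot x)u,\\
 E&=\kappa\dot u\,v^\perp-\ell^2u\,x^\perp,&
 B&=\kappa(v\cdot x)u-\ell^2\dot u.
\end{aligned} \label{sol}
\end{equation}
To it we may add a gauge mode $(A,E,a)=(\theta x,\theta v,\dot\theta)$ with any
function $\theta$. We choose $\theta$ so that the first component of $E$
vanishes, as it must on $\Sigma$. This $\theta$ is a combination of $u$ and
$\dot u$ with coefficients in $\C[t]$.

\begin{theorem}[see Kovacic \cite{Kovacic}]
The differential Galois group of $u''=(\tau^2+c)u$ over $\C(\tau)$ is
$\SL(\C)$ unless $c$ is an odd integer.
\end{theorem}

Here $c=\ell^2\kappa^{-3/2}$. We call a line generic if it lies outside a
suitable countable union of proper subvarieties of $\mathcal C$. Such lines
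are dense. Along a generic line the joint Galois group of the equations
(\ref{weber}) for all positive roots is
\[
 \Gamma=\prod_{\alpha>0}\SL(\C).
\]
Otherwise, by Goursat's lemma, the Lie algebra of this group would project
onto the graph of an isomorphism in some pair of factors. The symmetric
squares of the two equations would then be isomorphic, see \cite{PS}. This is
impossible, as their exponential factors at infinity are $1$ and
$\exp(\pm\sqrt{\kappa_\alpha}\,t^2+\cdots)$, and the $\kappa_\alpha$ are
distinct.

Choose solutions $u^1_\alpha,u^2_\alpha$ with Wronskian one, the same for
$\alpha$ and $-\alpha$. They and their derivatives generate over $\C[t]$ a
ring $\mathcal R\simeq\C[t]\otimes\C[\Gamma]$. Since (\ref{weber}) is
irreducible, $B\neq0$ in (\ref{sol}) whenever $u\neq0$. So we obtain all
solutions $w_\alpha(t)$ of the linear equations on $\Sigma$ by taking
$u=\xi_\alpha^1u_\alpha^1+\xi_\alpha^2u_\alpha^2$ with constant
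$\xi_\alpha\in\C^2$. The matrix taking $(u,\dot u)$ to $w_\alpha$ is
polynomial in $t$ and everywhere invertible, so its determinant is constant.
In particular, $q_\alpha$ is a non-zero constant times
$\det(\xi_\alpha,\xi_{-\alpha})$. Similarly, a test field is described by
constants $\eta$, which consist of the $\eta_\alpha\in\C^2$ and the initial
value in $\Y_\h$. The coordinate $\eta^1_\alpha$ is canonically conjugate to
$\eta^2_{-\alpha}$.

\subsection{Second variational equations}

Let $F\neq0$ be a polynomial first integral on $Z_2\times\Y^k$. Expand its
lift in powers of $w$ as $F_m+F_{m+1}+\cdots$, with $F_m\neq0$. Then
\begin{equation}
 D_0F_m=0,\qquad D_0F_{m+1}+D_1F_m=0. \label{orders}
\end{equation}
Substitute the general solution of the linear equations along a generic line.
By the first equation, $F_m$ becomes a non-zero function $f(g,\xi,\eta)$ which
does not depend on $t$. It has degree $m$ in $\xi$, and $\xi$ ranges over the
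cone (\ref{torus}).

\begin{lemma}\label{lem:obs}
The function $f$ is invariant under $\Gamma$, acting on $\xi$ and $\eta$. For
all roots, all triangles and all $i,j,l\in\{1,2\}$ it is annihilated by
\begin{enumerate}
\item[(a)] the left-invariant field
$\xi^i_\alpha e_\alpha+\xi^i_{-\alpha}e_{-\alpha}$ on $G$;
\item[(b)] the field which keeps $g,\xi$ fixed and acts on each test field with
the Hamiltonian
\[
 N_{\alpha\beta}\,\xi_\gamma^l\,\eta_\alpha^i\eta_\beta^j
 +N_{-\alpha,-\beta}\,\xi_{-\gamma}^l\,\eta_{-\alpha}^i\eta_{-\beta}^j;
\]
\item[(c)] the field which keeps $g,\eta$ fixed and acts on $\xi$ with the
Hamiltonian
\[
 N_{\alpha\beta}\,\xi_\alpha^i\xi_\beta^j\xi_\gamma^l
 +N_{-\alpha,-\beta}\,\xi_{-\alpha}^i\xi_{-\beta}^j\xi_{-\gamma}^l.
\]
\end{enumerate}
\end{lemma}

\noindent\textit{Proof.}
The coefficients of $F_m$ lie in $\C[t]$. Applying a Galois automorphism to
the identity which defines $f$ gives the first claim.

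In the variables $g,\xi,\eta$ the field $D_1$ has coefficients in
$\mathcal R$. By (\ref{orders}), the values of $D_1f$ are derivatives of
elements of $\mathcal R$. Hence, if we apply to the coefficients of $D_1$ a
linear functional on $\mathcal R$ which vanishes on derivatives, we obtain a
field which annihilates $f$.

On $G$ the field $D_1$ is the linear part of $a$. Modulo derivatives, the
coefficient of the field (a) is $\ell(v\cdot x)u^i$. This is not a derivative.
Indeed, let $t$ and $\dot u/u$ have degree one. Differentiation raises the
degree in $\C[t]u+\C[t]\dot u$ by exactly one, so a primitive would have to be
a constant multiple of $u$.

The motion on $\Sigma$ is generated by $H|_\Sigma$ in the canonical variables
$x,v,w$. We may replace $H$ by $H-\langle a,\mu\rangle$, with $a$ the linear
part of the gauge function. The derivative of this expression with respect to
the $\m$-part of $X_1$, at fixed $a$, vanishes to first order. So the
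quadratic part of $X_1$ does not contribute to the cubic Hamiltonian, which is
\begin{equation}
 \langle B,[A^1,A^2]\rangle-\sum_{i=1}^2\langle a,[A^i,E^i]\rangle.
 \label{cubic}
\end{equation}
Here $A^i,E^i,a,B$ are the $\m$-valued linear parts. By variation of
constants, (\ref{cubic}) generates the action of $D_1$ on $\xi$. Likewise, the
action on a test field $(Y,Q)$ is generated by
\begin{equation}
 \sum_{i=1}^2\langle[x^i,Y],[A^i,Y]\rangle-\langle a,[Y,Q]\rangle.
 \label{cubicY}
\end{equation}
A triangle contributes $-N_{\alpha\beta}c_0$ to (\ref{cubic}) and
$N_{\alpha\beta}(c_\alpha+c_\beta+c_\gamma)$ to (\ref{cubicY}), where
\begin{equation}
\begin{aligned}
 c_0&=\sum_{\mathrm{cyclic}}\bigl[a_\gamma(A_\alpha\cdot E_\beta
 -E_\alpha\cdot A_\beta)-B_\gamma\,A_\alpha\wedge A_\beta\bigr],\\
 c_\gamma&=a_\gamma(\dot u_\alpha u_\beta-u_\alpha\dot u_\beta)
 -\bigl((x_\alpha-x_\beta)\cdot A_\gamma\bigr)u_\alpha u_\beta,
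\end{aligned} \label{vertices}
\end{equation}
and $c_\alpha,c_\beta$ are obtained by cyclic permutation. In $c_\gamma$ the
root $\gamma$ is carried by $w$ and the other two by the test field. Through
(\ref{sol}), all four expressions are trilinear in solutions
$u_\alpha,u_\beta,u_\gamma$ of the Weber equations, and the opposite triangle
gives the same four trilinear expressions. We show in Appendix~B that they are
linearly independent modulo derivatives.

Let $V_\alpha$ be the standard representation of the factor of $\Gamma$
belonging to $\pm\alpha$. Differentiation preserves the isotypic components of
$\mathcal R$. The component of type $V_\alpha$ is a direct sum of two
differential modules, labelled by $i$. The component of type
$V_\alpha\otimes V_\beta\otimes V_\gamma$ is a direct sum of eight, labelled
by $(i,j,l)$. The remaining terms of (\ref{cubicY}) involve the $\h$-part of
the test field. Their coefficients are bilinear in the solutions of a single
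Weber equation, so they lie in other components. Therefore each of the fields
(a), (b), (c) is singled out by a suitable functional. \hfill$\square$

\section{Analysis of the rank one case}
\label{sec:one}

\subsection{The planar system}

Let $\g=\C^3$ with the vector product and an orthonormal basis
$\epsilon_1,\epsilon_2,\epsilon_3$, and let $\h=\C\epsilon_1$. Another
normalisation of the scalar product only multiplies $H$ and $L_{ij}$ by a
constant. Multiplying $\mu=0$ by $X_1$ and by $X_2$, we see that $P_1,P_2$ lie
in the plane of generic $X_1,X_2$. Let $\Pi\subset Z_2$ be the invariant set
where all four vectors are orthogonal to $\epsilon_3$. It is a non-degenerate
quadric cone in $\C^8$, and $G\Pi$ is dense in $Z_2$.

Section~\ref{sec:galois} applies to $\Pi\times\Y^k$, with $\Sigma\cap\Pi$ in
place of $\Sigma$ and the group $\mathrm{SO}_2$ of rotations about
$\epsilon_3$ in place of $G$. Now $\xi_\alpha$ is arbitrary, $\xi_{-\alpha}$
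is a fixed multiple of it, and the field (a) is $\xi^i_\alpha$ times a
generator of $\mathrm{SO}_2$. So a first integral cannot transform by a
non-trivial character, and all polynomial first integrals on $\Pi\times\Y^k$
are invariant under $\mathrm{SO}_2$. If $k=0$, then $f$ is an $\SL$-invariant
polynomial on $\C^2$, so $m=0$. Thus a regular first integral on $\Pi\cap U$
is determined by its restriction to $\mathcal C$.

Over $\Pi\cap U$ we have an invariant splitting
$\Y'=\Y^\parallel\oplus\Y^\perp$ into symplectic bundles of rank two. They
consist of the test fields orthogonal and parallel to $\epsilon_3$,
respectively.

\subsection{A non-resonant relative equilibrium}

Let $\vartheta$ and $\psi$ be the angles of the gauge and of the spatial
rotations on $\Pi$. After their elimination we are left with two degrees of
freedom and the parameter $L$. In Appendix~C we find a complex equilibrium of
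this reduced system, with $L\neq0$. Its two frequencies, the angular velocity
$\dot\psi$, and the frequencies of $\Y^\perp$ and $\Y^\parallel$ in the frame
rotating with $\vartheta$ are
\begin{equation}
 \nu_{1,2}=\sqrt{\ii\pm\sqrt{23}},\qquad \dot\psi=\frac{1-\ii}2,\qquad
 \nu_\perp=1+\ii,\qquad \nu_\parallel=\frac{\sqrt7}2(1+\ii). \label{freq}
\end{equation}
These five numbers are linearly independent over $\mathbb Q$.

Let $T\neq0$ be a regular section of
$S^{m_1}\Y^\parallel\otimes S^{m_2}\Y^\perp$ over $\Pi\cap U$ preserved by the
flow. In the rotating frame it is a finite sum of invariant sections
$e^{\ii\chi\psi}T_\chi$, $\chi\in\mathbb Z$, where $T_\chi$ depends only on
the reduced variables and $L$. The lowest Taylor term of $T_\chi$ at the
equilibrium satisfies the linearised invariance equation. Comparing
eigenvalues, we find that this term can have a component of weight $(j_1,j_2)$
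in the fibre only if
\[
 \chi\dot\psi+j_1\nu_\parallel+j_2\nu_\perp\in
 \mathbb Z\nu_1+\mathbb Z\nu_2.
\]
So $\chi=j_1=j_2=0$. Thus $T$ is invariant under spatial rotations, and its
lowest term takes values in the line of weight $(0,0)$.

For $m_1=m_2=0$ we restrict $T$ to $\mathcal C$. The free flow and the
rotations act transitively on generic fibres of $(H,L)$ there. By $(*)$ and
the previous subsection, all regular first integrals on $\Pi\cap U$ belong to
$\C[H,L^{\pm1}]$.

In general, use the invariant bilinear forms on the symmetric powers to view
$T$ as a map $S^{m_1}\Y^\parallel\to S^{m_2}\Y^\perp$ with adjoint $T^*$. Then
\[
 \tau_1=\tr T^*T,\qquad \tau_2=\tr\,(T^*T)^2
\]
are first integrals. The lowest term of $T$ has rank one, and vectors of
weight zero are not isotropic. Hence $\tau_1\neq0$, and $\tau_2$ and
$\tau_1^2$ have the same lowest term. In particular $\tau_1$, and with it $T$,
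does not vanish identically on $\mathcal C$. Along a generic line of
$\mathcal C$ the map $T$ commutes with $\Gamma=\SL(\C)$, which acts in the
standard way on both $\Y^\parallel$ and $\Y^\perp$. By Schur's lemma $m_1=m_2$
and $T^*T$ is scalar. So $(m_1+1)\tau_2=\tau_1^2$ on $\mathcal C$, and
therefore on $\Pi\cap U$. The lowest terms now give $m_1=m_2=0$.

It follows that every invariant tensor, restricted to $\Pi$, is a combination
of products of the symplectic forms of $\Y^\parallel$ and $\Y^\perp$, with
coefficients in $\C[H,L^{\pm1}]$.

\subsection{Passing between the planes}
\label{sec:planes}

The same conclusion holds on each translate $g\Pi$. Two generic planes in
$\C^3$ share a non-isotropic line, and $(H,L)$ takes all values on the motions
along that line. So a scalar integral is the same function of $H$ and $L$ on
both planes. This proves (I).

A point $z\in\mathcal C\cap U$ lies in $g\Pi$ for every rotation $g$ about
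$\epsilon_1$, and these planes give different splittings of $\Y'_z$. By
maximality, the value of an invariant tensor at $z$ is fixed by all of
$\Sp(\Y'_z)$. If the tensor is traceless and of positive degree, this value is
zero. Its coefficients in a basis of the products above then vanish on
$\mathcal C$, and so on $\Pi$. The same applies to each $g\Pi$, which proves
(II). Thus $(\mathrm P_2)$ holds for $r=1$.

We need one addition: \emph{a first integral which is polynomial in the
variables and in $t$ does not depend on $t$.} Otherwise its leading
coefficient in $t$ would be a non-zero first integral of the form $DF$.
Decomposing as in Section~\ref{sec:tensors} and taking the $\Sp$-fixed parts,
we get a regular function $\varphi$ on $\Pi\cap U$ with
$D\varphi=p(H,L)\neq0$. By averaging we may assume that $\varphi$ does not
depend on $\vartheta$ and $\psi$. Bring the reduced system to its formal
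Birkhoff normal form at the equilibrium, with $L$ as a parameter
\cite{Kozlov}. Then $p(H,L)$ is a series in the two actions and the parameter
alone, whereas $D\varphi$ contains no such terms. This is a contradiction.

\section{Analysis of the higher rank case}
\label{sec:higher}

Let $r\geq2$. We use three elementary properties of the root system.
\begin{enumerate}
\item Join two roots if their difference is a root. This graph is connected.
Indeed, two non-proportional roots at an acute angle are joined, two at an
obtuse angle are both joined to their sum, and the root system is irreducible.
In particular, each root lies in a triangle.
\item A triangle defines a vector of $\mathcal Q$ with
$q_\alpha=q_\beta=q_\gamma=1$ and zeros on the other pairs of roots. These
vectors span $\mathcal Q$, since each positive root which is not simple is a
sum of two positive roots.
\item The operators $\alpha\otimes\alpha$ span all symmetric operators on
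$\h$. Indeed, a symmetric bilinear form which vanishes on all pairs
$(\alpha,\alpha)$ vanishes on $(\alpha,\beta)$ when $\alpha+\beta$ is a root.
Applying this to sums along paths in the Dynkin diagram, we see that it
vanishes on all pairs of simple roots.
\end{enumerate}

\subsection{The leading term}
\label{sec:leading}

Take $F$ and $f$ as in Lemma~\ref{lem:obs}. For generic $\xi$ no $q_\alpha$
vanishes, so $\xi_\alpha$ and $\xi_{-\alpha}$ are linearly independent. The
fields (a) then span $\m$, which generates $\g$. Hence $f$ does not depend on
$g$.

For the same reason the fields (b) show that $f$ is annihilated by the linear
field with Hamiltonian $\eta^i_\alpha\eta^j_\beta$ whenever $\alpha+\beta$ is
a root. These fields are root vectors of $\ssp(\Y_\m)$. Among them there is
one taking the coordinate $\eta^j_\delta$ to $\pm\eta^i_\alpha$ whenever
$\alpha$ and $\delta$ are joined. The roots of $\ssp(\Y_\m)$ are exactly the
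differences of distinct weights of $\Y_\m$. By connectedness, the brackets of
our fields give all root vectors. So $f$ is invariant under $\Sp(\Y_\m)$
acting on the test fields alone.

The group $\Gamma$ acts on $\eta$ through $\Sp(\Y_\m)$. So $f$ is also
invariant under $\Gamma$ acting on $\xi$ alone, and it is a polynomial in
$q\in\mathcal Q$ and $\eta$. Up to a common sign, the field (c) maps each of
$q_\alpha,q_\beta,q_\gamma$ to
\[
 N_{\alpha\beta}\,\xi_\alpha^i\xi_\beta^j\xi_\gamma^l
 -N_{-\alpha,-\beta}\,\xi_{-\alpha}^i\xi_{-\beta}^j\xi_{-\gamma}^l,
\]
because $q_\alpha$ generates opposite scalings of $\xi_\alpha$ and
$\xi_{-\alpha}$. It annihilates $q_\delta$ for the other pairs of roots. The
displayed function is not zero on the irreducible cone (\ref{torus}). Hence
$f$ is constant along every triangle vector, so it does not depend on $\xi$,
and $m=0$.

Thus a non-zero first integral cannot vanish on
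$G\times\mathcal C\times\Y^k$, and its values there do not depend on $g$.
Applying this to the difference of $F$ and a translate of $F$, we obtain the
following.

\begin{lemma}\label{lem:restr}
For $r\geq2$, a polynomial first integral on $Z_2\times\Y^k$ is gauge
invariant and is determined by its restriction to $\mathcal C\times\Y^k$. This
restriction is invariant under $\Sp(\Y_\m)$.
\end{lemma}

\subsection{Commuting matrices}
\label{sec:commuting}

Let $F_\h$ be the restriction of $F$ to $\Y_\h^{k+2}$. The algebra
$\ssp(\Y_\h)$ acts on all $k+2$ vectors at once. It is spanned by the fields
\begin{gather*}
 \mathsf n_S:\ \delta X_i=SP_i,\qquad
 \bar{\mathsf n}_S:\ \delta P_i=SX_i,\\
 \mathsf m_{b,c}:\ \delta P_i=b\langle c,P_i\rangle,\quad
 \delta X_i=-c\langle b,X_i\rangle,
\end{gather*}
with $S$ symmetric and $b,c\in\h$. We have $\mathsf n_SH=0$ and
$\mathsf m_{b,c}H=v_b\cdot v_c$. We claim that there is a rational function
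$\lambda$ with
\begin{equation}
 sF_\h=\lambda\,sH\qquad\text{for all } s\in\ssp(\Y_\h). \label{lambda}
\end{equation}

Restrict $F$ to the subalgebra $\mathfrak s_\alpha\oplus\ker\alpha$, where
$\mathfrak s_\alpha\simeq\mathfrak{sl}_2$ is generated by $e_{\pm\alpha}$. The
central components move freely. If we fix their initial values, $F$ becomes a
first integral of the rank one model, polynomial in $t$. By
Section~\ref{sec:planes} it is a polynomial in the energy and the angular
momenta of that model. The three fields $\mathsf n_{\alpha\otimes\alpha}$,
$\bar{\mathsf n}_{\alpha\otimes\alpha}$, $\mathsf m_{\alpha,\alpha}$ preserve
these momenta and the central components. So (\ref{lambda}) holds for them,
with the factor
\[
 \lambda_\alpha=\lambda_{-\alpha}
 =\frac{\mathsf m_{\alpha,\alpha}F_\h}{v_\alpha\cdot v_\alpha}.
\]
By property 3, $\mathsf n_SF_\h=0$ for all $S$. Since
$[\mathsf n_S,\mathsf m_{\alpha,\alpha}]$ is again of the form $\mathsf n_{S'}$,
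also $\mathsf n_S\lambda_\alpha=0$. Apply $\mathsf n_S$ to the relation for
$\bar{\mathsf n}_{\alpha\otimes\alpha}$ and use
$[\mathsf n_S,\bar{\mathsf n}_{\alpha\otimes\alpha}]=\mathsf m_{\alpha,S\alpha}$.
This gives
\[
 \mathsf m_{\alpha,c}F_\h=\lambda_\alpha\,v_\alpha\cdot v_c
 \qquad\text{for all }c\in\h.
\]
Summing over a triangle we get
$\lambda_\alpha v_\alpha+\lambda_\beta v_\beta+\lambda_\gamma v_\gamma=0$. As
$v_\alpha,v_\beta$ are generically independent,
$\lambda_\alpha=\lambda_\beta=\lambda_\gamma$. By connectedness all
$\lambda_\alpha$ coincide, and (\ref{lambda}) follows.

Now let $T$ be an invariant tensor. At $z\in\mathcal C\cap U$ we have
$\Y'_z=\Y'_\h\oplus\Y_\m$, with $\dim\Y'_\h=2r-2$. Let $T_\h$ be the
restriction of $T$ to $\Y'_\h$. Elements of $\ssp(\Y'_\h)$ do not move $z$, so
by (\ref{lambda}) they fix $T_\h(z)$. Expand $T_\h$ in a basis of products of
$\omega$. By (\ref{lambda}) again, the coefficients are annihilated at a
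generic $z$ by every $s$ with $sH(z)=0$. The group $\Sp(\Y_\h)$ is transitive
on the levels of $L$ in $\mathcal C\cap U$, so by $(*)$ the coefficients
belong to $\C[H,L^{\pm1}]$. For tensors of degree zero, this and
Lemma~\ref{lem:restr} prove (I).

\subsection{Traceless tensors}

A traceless tensor on $\Y'_\h\oplus\Y_\m$ fixed by $\Sp(\Y_\m)$ is determined
by its restriction to $\Y'_\h$. To see this, split it into components
according to the set of arguments taken in $\Y_\m$, and consider a non-zero
component for which this set is minimal. It is traceless in those arguments
and fixed by $\Sp(\Y_\m)$, so the set must be empty.

Let $T$ be a traceless invariant tensor of positive degree. By
Lemma~\ref{lem:restr}, the remark just made and
Section~\ref{sec:commuting}, its value at any $z\in\mathcal C\cap U$ is fixed
by $\Sp(\Y'_\h)\times\Sp(\Y_\m)$. Choose $z$ with $x_\alpha=v_\alpha=0$ for
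some root $\alpha$. The gauge generator $\operatorname{ad}e_\alpha$ fixes $z$,
so it fixes $T(z)$. It does not preserve the splitting, as it maps
$(\alpha,0)\in\Y'_\h$ to a non-zero vector of $\Y_\m$. By maximality $T(z)$ is
fixed by $\Sp(\Y'_z)$, so $T(z)=0$.

Since $r\geq2$, such points $z$ realise all values of $(H,L)$ with $L\neq0$.
The coefficients of $T_\h$ depend only on these values, so $T_\h=0$. Hence $T$
vanishes on $\mathcal C\cap U$, and $T=0$ by Lemma~\ref{lem:restr}. This
proves (II), and the proof of $(\mathrm P_d)$ is complete for all $\g$ and
all $d\geq2$.

\section{Analysis of other conserved quantities}
\label{sec:other}

We return to arbitrary $d\geq2$ and write $\mathbf L=(L_{ij})_{i,j\leq d}$.
This matrix belongs to the variety $\mathcal P$ of skew matrices of rank at
most $2n$. We have
\[
 \dim\mathcal P=2\varrho d-\varrho(2\varrho+1),\qquad
 \varrho=\min(n,\lfloor d/2\rfloor),
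\]
and generic orbits of $\mathrm{SO}_d$ in $\mathcal P$ have codimension
$\varrho$. By Witt's theorem $(H^0,\mathbf L)$ maps $Z_2\times\Y^{d-2}$
densely into $\C\times\mathcal P$. Taking the lowest component of a relation,
as in Section~\ref{sec:two}, we see that $(H,\mathbf L)$ also maps $Z_d$
densely into $\C\times\mathcal P$.

\subsection{Integrals off the constraint}

Let $I$ be the ideal generated by the components of $\mu$. By
Lemma~\ref{lem:Z}, $I^j/I^{j+1}$ is a free $\C[Z_d]$-module on the monomials
of degree $j$ in $\mu$. These monomials are conserved. So the coefficients of
a first integral $F\in I^j$ on $\Y^d$ are first integrals on $Z_d$. By
$(\mathrm P_d)$ we can subtract from $F$ a polynomial in $H,\mathbf L,\mu$ and
arrive in $I^{j+1}$. For $F$ of fixed weight this procedure ends, so
$F\in\C[H,\mathbf L,\mu]$.

\subsection{Rational and analytic integrals}

Suppose that $\C[Z_d]$ is factorial, and write a rational first integral as a
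quotient of coprime elements. Each of them satisfies $DR=cR$ with a polynomial
$c$. Comparing the highest and the lowest weights, we see that $c$ is a linear
form in the $X_i$. Then $R(y)R(-y)$ is a polynomial first integral, so it is
gauge invariant. The group $G$ is connected, so it multiplies each irreducible
factor of this product by a constant. Hence $c$ is gauge invariant, which
means $c=0$. The numerator and the denominator therefore belong to
$\C[H,\mathbf L]$.

For $(r,d)=(1,2)$ the same argument applies to the factorial quadric $\Pi$ and
the group $\mathrm{SO}_2$. It gives the same conclusion for gauge invariant
rational integrals on $Z_2$.

On the whole space $\Y^d$, a non-zero coefficient of the class of $R$ in
$I^j/I^{j+1}$ satisfies $DR=cR$ on $Z_d$. So again $c=0$; in the exceptional
case we see this by restricting to generic translates of $\Pi$.

Finally, let $F$ be real-analytic on the real phase space, and conserved
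either everywhere or on $Z_d$. The real points of $Z_d$ are Zariski dense,
since they include smooth points. So the parts of fixed weight of the Taylor
series of $F$ at the origin are polynomial first integrals. Take two
admissible points with the same $H,\mathbf L,\mu$, and scale both by
$(X,P)\mapsto(sX,s^2P)$. The values of $F$ agree for small $s$, and by
analyticity for $s=1$.

\subsection{Deformations}

Let $W$ be a gauge invariant polynomial whose terms have weight at most three.
The part of highest weight of a rational first integral of $H+W$ is a first
integral of $H$, and the highest parts of commuting integrals commute. This
reduction is classical \cite{Hietarinta}. As stressed in \cite{MPSS}, one must
also know that independence is not lost, which is a form of Ziglin's lemma.

Let $\mathcal K$ be a subfield of $\C(Z_d)$, and let $\mathcal K'$ be
generated by the highest parts of its elements. Choose a transcendence basis
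of $\C(Z_d)$ over $\mathcal K'$ among the coordinates. It is also independent
over $\mathcal K$, as one sees from the highest part of a relation. So the
transcendence degree of $\mathcal K$ does not exceed that of $\mathcal K'$.

A commuting family on the Poisson variety $\C\times\mathcal P$ has at most
$1+(\dim\mathcal P+\varrho)/2=1+\varrho(d-\varrho)$ independent members. The
gauge reduced system has $(d-1)n$ degrees of freedom, and this number is
larger, because
\[
 (d-1)n-\varrho(d-\varrho)=(d-1)(n-\varrho)+\varrho(\varrho-1)\geq2.
\]

\subsection{Quantum symmetries}

Replace $P_i$ by $-\ii\,\partial/\partial X_i$ to obtain the operators
$\hat H$, $\hat L_{ij}$, $\hat\mu$. Filter differential operators with
polynomial coefficients by the weight. If $\hat F$ commutes with $\hat H$, its
leading symbol is a first integral. Subtracting a polynomial in
$\hat H,\hat L_{ij},\hat\mu$ lowers the weight, and induction applies.

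Suppose only that $[\hat F,\hat H]$ annihilates all smooth gauge invariant
functions. Apply it to $\exp(\ii s^3S(X/s))$, with $S$ invariant, evaluate at
$sX$, and let $s\to\infty$. We find that the Poisson bracket of the leading
symbols vanishes at $(X,\ud S(X))$. Such points fill an open subset of the
real $Z_d$. So the leading symbol of $\hat F$ is
$p(H,\mathbf L)+\langle b,\mu\rangle$. We subtract its quantisation, with
$\hat\mu$ placed on the right, and conclude by induction again.

\subsection{Lorentz generators}

Let $\zeta$ be a polynomial map from $Z_d$ to $\g$ with
$\ddot\zeta=\Delta\zeta$. Then $\omega((\zeta,\dot\zeta),y_{d+1})$ is a first
integral linear in one test field. By $(\mathrm P_d)$ it equals
$\sum_ip_i(H,\mathbf L)L_{i,d+1}$, so that
\begin{equation}
 \zeta=\sum_{i=1}^dp_i(H,\mathbf L)\,X_i. \label{zeta}
\end{equation}

Next suppose that gauge invariant rational first integrals $K_i$ on $Z_d$
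satisfy the relations found for the membrane in \cite{HoppeFS},
\begin{equation}
 \{L_{ij},K_l\}=\delta_{il}K_j-\delta_{jl}K_i,\qquad
 \{K_i,K_j\}=cHL_{ij}, \label{lorentz}
\end{equation}
with a constant $c\neq0$. Being functions of $H$ and $\mathbf L$, they commute
with $\sum L_{ij}^2$. This means $\mathbf LK=0$. The bracket of this identity
with $K$ gives
\[
 cH\,\mathbf L^2=KK^T-(K\cdot K)\,\mathrm{Id}.
\]
For $d=2$ we get $K=0$, a contradiction. For $d=3$ the vector $K$ is $\lambda$
times the axial vector of $\mathbf L$, with $\lambda^2=cH$. No rational
function of $H$ and $\mathbf L$ has this property. For $d\geq4$ the left-hand
side generically has at least two distinct non-zero eigenvalues, while the
right-hand side has at most one. So such $K_i$ do not exist.

\section{Conclusions}
\label{sec:concl}

Consider the Hamiltonian (\ref{ham}) with any compact simple Lie algebra, of
dimension $n$, and any $d\geq2$. We have proved the following theorems.

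\begin{theorem}\label{thm:main}
Every polynomial first integral is a polynomial in $H$, the $L_{ij}$ and the
components of $\mu$. Every polynomial which is conserved on the level $\mu=0$
coincides there with a polynomial in $H$ and the $L_{ij}$.
\end{theorem}

\begin{theorem}
Every rational first integral is a rational function of $H$, $L_{ij}$, $\mu$.
Every rational first integral on the level $\mu=0$ is a rational function of
$H$ and $L_{ij}$, where for $\mathfrak{su}(2)$ and $d=2$ we assume it to be
gauge invariant. A real-analytic function on the real phase space which is
conserved everywhere, or on the level $\mu=0$, is there a function of $H$,
$L_{ij}$, $\mu$.
\end{theorem}

The exception is necessary, since for $\mathfrak{su}(2)$, $d=2$ and $\mu=0$
the direction of $[X_1,X_2]$ is conserved.

\begin{theorem}
Let $W$ be a gauge invariant polynomial with terms of weight at most three,
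and let $\varrho=\min(n,\lfloor d/2\rfloor)$. On the level $\mu=0$ the
Hamiltonian $H+W$ has at most $1+\varrho(d-\varrho)$ independent, commuting,
gauge invariant rational first integrals, so it is not rationally Liouville
integrable. In particular, the bosonic BFSS and BMN models have at most $21$
such integrals, and $8(N^2-1)$ degrees of freedom.
\end{theorem}

\begin{theorem}
The differential operators with polynomial coefficients which commute with
$\hat H$ form the algebra generated by $\hat H$, $\hat L_{ij}$ and $\hat\mu$.
An operator of this class which commutes with $\hat H$ on gauge invariant
functions acts on them as a polynomial in $\hat H$ and $\hat L_{ij}$.
\end{theorem}

\begin{theorem}\label{thm:lorentz}
On the level $\mu=0$, every polynomial solution of $\ddot\zeta=\Delta\zeta$
has the form (\ref{zeta}), and no gauge invariant rational first integrals
satisfy (\ref{lorentz}).
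\end{theorem}

A solution (\ref{zeta}) is odd under $(X,P)\mapsto(-X,-P)$. So a bilinear
$\zeta$ vanishes on $Z_d$, and its components are linear combinations of the
constraints. This is the statement obtained in \cite{HT} for $N=2,3$, now for
all $N$. Theorem~\ref{thm:lorentz} also excludes polynomial or rational gauge
invariant generators of the algebra of \cite{dWHLS} in the classical
supersymmetric matrix model, because setting the fermions to zero would give a
solution of (\ref{lorentz}).

The theorems concern a fixed finite-dimensional algebra, and they are
compatible with the restoration of Lorentz invariance as $N\to\infty$. They do
not classify conserved quantities which involve fermions. They also do not
exclude integrals which are only smooth, or are defined only on a part of the
phase space, so they do not imply ergodicity.

\section*{Appendix A. The constraint variety}

Much more is known about the singularities of such varieties, see \cite{HSS},
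but Lemma~\ref{lem:Z} has a short direct proof. The elements of $\g$ whose
adjoint orbit has dimension $o$ form a set of dimension at most $o+r$. For a
non-zero element, $o$ is at least the dimension $2h^\vee-2$ of the minimal
nilpotent orbit, where $h^\vee\geq r+1$ is the dual Coxeter number
\cite{Wang}. So the pairs $(b,X)$ with $b\neq0$ and $[b,X_i]=0$ for all $i$
form a set of dimension at most
\[
 \max_{o\geq2r}\,\bigl[o+r+d(n-o)\bigr]=dn-(2d-3)r.
\]
Hence the tuples $X$ whose centraliser has dimension $s\geq1$ form a set of
dimension at most $dn-(2d-3)r-s$. The fibre of $Z_d$ over such a tuple has
dimension $(d-1)n+s$. The part of $Z_d$ over all these tuples thus has
dimension at most $(2d-1)n-(2d-3)r$.

The rest of $Z_d$ is a vector bundle over an open subset of $\g^d$. It has
dimension $(2d-1)n$, and $\ud\mu$ is surjective on it. Every component of
$Z_d$ has at least this dimension. So $Z_d$ is an irreducible complete
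intersection, and it is reduced because it is generically reduced. If
$(2d-3)r\geq2$, the vector bundle has a complement of codimension at least
two. Then $Z_d$ is normal by Serre's criterion and its divisor class group is
trivial, so $\C[Z_d]$ is factorial.

\section*{Appendix B. Independence of the cubic terms}

Add a gauge mode with parameter $\theta$ to the solution belonging to
$\gamma$. By (\ref{ve}), (\ref{weber}) and $x_\alpha+x_\beta+x_\gamma=0$, the
expressions $c_0$ and $c_\gamma$ change by the derivatives of
\[
 \theta\,(A_\alpha\cdot E_\beta-E_\alpha\cdot A_\beta)
 \qquad\text{and}\qquad
 \theta\,(\dot u_\alpha u_\beta-u_\alpha\dot u_\beta),
\]
respectively. So we may compute with (\ref{sol}) directly.

Divide all trilinear expressions by $u_\alpha u_\beta u_\gamma$ and put
$\sigma_\alpha=\dot u_\alpha/u_\alpha$. They then form the free $\C[t]$-module
on the eight square-free monomials in
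$\sigma_\alpha,\sigma_\beta,\sigma_\gamma$. Give $t$ and each $\sigma$ degree
one. On terms of highest degree, the time derivative $\nabla$ acts as
multiplication by $\sigma_\alpha+\sigma_\beta+\sigma_\gamma$, with the rule
$\sigma_\alpha^2=\kappa_\alpha t^2$. This multiplication has the eigenvalues
$(\pm\sqrt{\kappa_\alpha}\pm\sqrt{\kappa_\beta}\pm\sqrt{\kappa_\gamma})t$. By
Heron's formula they are non-zero if $v_\alpha\wedge v_\beta\neq0$. In that
case $\nabla$ raises the degree by exactly one.

The expression $c_0$ has degree at most three, and the other three have degree
at most two. So only primitives of degree at most two can occur, and they form
a space of dimension twelve. Our claim is thus the linear independence of
sixteen vectors which depend polynomially on $x(0)$ and $v$. It is enough to
check it for one line, which need not be generic.

Let $v_\alpha,v_\beta,v_\gamma$ be unit vectors with
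$v_\alpha\wedge v_\beta=\sqrt3/2$, and let $x=tv+v^\perp$ for each of the
three roots. Then $\kappa=\ell=1$ and
\[
 A=\sigma v+v^\perp,\qquad E=(\sigma-t)v^\perp+v,\qquad
 a=t,\qquad B=t-\sigma.
\]
The part of $c_0$ of degree three is
\[
 -\frac{3\sqrt3}2\,t\,(\sigma_\alpha\sigma_\beta+\sigma_\beta\sigma_\gamma
 +\sigma_\gamma\sigma_\alpha)+\text{terms odd in }\sigma.
\]
Consider the functional which takes the value $1$ on $t^3$, the value $-1/2$
on $t\sigma_\alpha\sigma_\beta$ and its cyclic images, and $0$ on all other
monomials. It vanishes on the derivatives of elements of degree at most two,
and on $c_\alpha,c_\beta,c_\gamma$. On $c_0$ it equals $9\sqrt3/4$. So $c_0$
does not enter any relation.

Since $v_\alpha-v_\beta=\sqrt3\,v_\gamma^\perp$, we have
\[
 c_\gamma=t(\sigma_\alpha-\sigma_\beta)-\sqrt3\,(t-\sigma_\gamma).
\]
Suppose that, with constant coefficients,
\[
 b_\alpha c_\alpha+b_\beta c_\beta+b_\gamma c_\gamma
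 =\nabla(s_0+s_1t+s_\alpha\sigma_\alpha+s_\beta\sigma_\beta
 +s_\gamma\sigma_\gamma).
\]
The coefficient of $\sigma_\alpha\sigma_\beta$ gives $s_\alpha+s_\beta=0$.
With its cyclic images this gives $s_\alpha=s_\beta=s_\gamma=0$. The
coefficient of $t\sigma_\alpha$ gives $b_\gamma-b_\beta=s_1$. With its cyclic
images this gives $s_1=0$ and $b_\alpha=b_\beta=b_\gamma$. Finally, the
coefficient of $t$ gives $b_\alpha+b_\beta+b_\gamma=0$. So the relation is
trivial.

\section*{Appendix C. The relative equilibrium}

On $\Pi$, write the $2\times2$ matrix with columns $X_1,X_2$ as
\[
 X=\frac1{\sqrt2}\,e^{\vartheta J}
 \begin{pmatrix}\rho_1+\rho_2&0\\0&\rho_1-\rho_2\end{pmatrix}e^{\psi J},
 \qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The potential is $\frac12(\det X)^2$. The constraint reads
$\rho_1^2(\dot\vartheta+\dot\psi)=-\rho_2^2(\dot\vartheta-\dot\psi)=:j$, where
$2j$ equals $L$ up to sign. The reduced energy is
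\[
 H=\frac12(\dot\rho_1^2+\dot\rho_2^2)+\frac{j^2}{2\rho_1^2}
 +\frac{j^2}{2\rho_2^2}+\frac18(\rho_1^2-\rho_2^2)^2.
\]
It has an equilibrium at $\rho_1^2=j=1+\ii$, $\rho_2^2=-1+\ii$, where
$\dot\vartheta=(1+\ii)/2$ and $\dot\psi=(1-\ii)/2$. The Hessian of the reduced
potential has diagonal entries $\ii\pm5$ and off-diagonal entry
$-\rho_1\rho_2$, whose square is $-2$. Its eigenvalues are
$\nu_{1,2}^2=\ii\pm\sqrt{23}$.

A test field along $\epsilon_3$ satisfies
$\ddot Y=-(\rho_1^2+\rho_2^2)Y=-2\ii Y$, so $\nu_\perp=1+\ii$. A test field in
the plane satisfies, in the rotating frame,
$(\partial_t+\dot\vartheta J)^2Y=-MY$, where $M$ is diagonal with trace $2\ii$
and determinant $1$. Its frequencies are the roots of
\[
 \nu^4-3\ii\nu^2+\frac74
 =\Bigl(\nu^2+\frac\ii2\Bigr)\Bigl(\nu^2-\frac{7\ii}2\Bigr).
\]
The first factor belongs to the solutions $X_1,X_2$, since
$\dot\psi^2=-\ii/2$. The second gives $\nu_\parallel$.

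The numbers $\dot\psi,\nu_\perp,\nu_\parallel$ lie in the field
$\mathbb Q(\ii,\sqrt7)$ and are independent over $\mathbb Q$. If
$b_1\nu_1+b_2\nu_2$ lies in this field, with rational $b_1,b_2$, then so does
its square
\[
 (b_1^2+b_2^2)\,\ii+(b_1^2-b_2^2)\sqrt{23}\pm4\ii\,b_1b_2\sqrt6.
\]
As $1,\sqrt{23},\sqrt6$ are independent over $\mathbb Q(\ii,\sqrt7)$, we get
$b_1=b_2=0$. So the five numbers (\ref{freq}) are independent over
$\mathbb Q$.

\end{document}
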